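\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fixed}{Fixed}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Stabilizers of arbitrary wonderful blowups}
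\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Gunnells proved that a finite group acts with abelian
stabilizers on the maximal wonderful blowup of its stabilizer
stratification. We determine exactly which wonderful blowups have this
property. We also answer in the negative their question of whether the
minimal wonderful blowup has solvable stabilizers: every finite group
is the quotient of such a stabilizer by a nilpotent normal subgroup.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

\subsection{}
Let a finite group $G$ act effectively on a smooth complex variety $X$,
and let $\cS$ be the set of connected components of the fixed point sets
of the non-trivial subgroups of $G$. These subvarieties cut out the
\emph{stabilizer stratification} of $X$. To each \emph{building set}
$\cG\subseteq\cS$ the constructions of De Concini--Procesi \cite{DP},
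MacPherson--Procesi \cite{MP} and Li \cite{Li} attach a smooth
$G$-variety $X_\cG$ mapping birationally to $X$, called a wonderful
blowup. For the symmetric group $S_n$ acting on a power $M^n$, the
minimal wonderful blowup of the stabilizer stratification is the
Fulton--MacPherson space $M[n]$, whose stabilizers are solvable
\cite{FM}. The maximal one is Ulyanov's space $M\langle n\rangle$, whose
stabilizers are abelian \cite{U}.

Building on an algorithm of Batyrev \cite{Bat}, Borisov and Gunnells
proved that the maximal wonderful blowup $X_\cS$ has abelian stabilizers
for every action \cite[Theorem 4.3]{BG}. They obtained the same for a
coarser stratification, the $Y$ stratification \cite[Corollary 3.3]{BG}.
They then asked whether the result of Fulton and MacPherson also extends
to all actions, that is, whether the minimal wonderful blowup of the
stabilizer stratification always has solvable stabilizers
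\cite[Question 5.4]{BG}.

Several other results produce abelian stabilizers. Reichstein and
Youssin \cite[Theorem 4.1]{RY} showed that it is enough for the action
to be in \emph{standard form}: free outside a normal crossing divisor
with smooth components, no component of which meets a distinct translate
of itself. Bergh and Rydh \cite{BR} gave a functorial abelianization of
smooth tame stacks. Feichtner and Kozlov \cite{FK} treated real
manifolds, and Kresch and Tschinkel \cite{KT} applied wonderful models
of linear actions to equivariant birational geometry. These results
give sufficient conditions or particular constructions. They do not
decide whether a given wonderful blowup has abelian stabilizers.

\subsection{}
Here we treat all building sets at once. We give a recursive rule that
decides whether a given subgroup of $G$ fixes a point of $X_\cG$
(Theorem \ref{fixed}). Recall that a group is \emph{minimal non-abelian}
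if it is not abelian but all its proper subgroups are. Our first main
result (Theorem \ref{main}) is that $X_\cG$ has abelian stabilizers
\emph{if and only if} the following holds:
\begin{quote}
whenever a minimal non-abelian subgroup $H\subseteq G$ fixes a point
$x\in X$, the component through $x$ of the fixed point set of $[H,H]$
lies in an $H$-invariant member of $\cG$.
\end{quote}
Both abelianization theorems of \cite{BG} are immediate consequences.
The criterion also detects smaller abelianizations that are not in
standard form (Example \ref{small}). In the other direction, it shows
that Ulyanov's space cannot be replaced by any smaller wonderful blowup
of the stabilizer stratification (Example \ref{symmetric}).

Our second main result (Theorem \ref{everygroup}) answers the question
of Borisov and Gunnells. For \emph{every} finite group $Q$ there is a
linear action whose minimal wonderful blowup has a point stabilizer that
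maps onto $Q$ with nilpotent kernel. The kernel cannot be dispensed
with, since such a stabilizer never contains a non-abelian simple group
(Corollary \ref{nosimple}). Non-solvable stabilizers already occur in
dimension at most $540$ (Example \ref{icosahedral}).

\subsection{Notations}
Throughout, $X$ is a smooth irreducible variety over $\CC$ with an
effective action of a finite group $G$. As in \cite{BG}, we write
$\Stab(x)$ for the stabilizer of a point and $\Fixed(H)$ for the fixed
point set of a subgroup. The component of $\Fixed(H)$ through $x$ is
$Z(x,H)$, the commutator subgroup of $H$ is $H'$, and the space of
invariants of an $H$-module $V$ is $V^H$.

Near a point $x$, the action of $\Stab(x)$ is analytically isomorphic to
its linear action on $V=T_xX$, which is therefore faithful. This
isomorphism takes $Z(x,H)$ to $V^H$. In particular, the members of $\cS$
through $x$, and the inclusions among them, are determined by their
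tangent spaces at $x$.

\section{Fixed points on wonderful blowups}\label{s:fixed}

\subsection{}
We first recall the notion of a building set \cite{DP,MP,Li} in the form
that we need.

\begin{definition}
Let $\cB$ be a finite set of proper subspaces of a vector space $V$. The
\emph{factors} of a subspace $Z\subseteq V$ are the minimal elements
among the members of $\cB$ that contain $Z$. We call $\cB$ a
\emph{building set} if for every $Z$, with factors $W_1,\dots,W_k$, the
map $V\to\bigoplus_i V/W_i$ is onto.

A $G$-invariant subset $\cG\subseteq\cS$ is a \emph{building set} if
$\cG_x=\{T_xW : x\in W\in\cG\}$ is a building set in $T_xX$ for every
$x\in X$. It is \emph{complete} if, moreover, $(T_xX)^H$ is the
intersection of its factors for every $x$ and every non-trivial
$H\subseteq\Stab(x)$.
\end{definition}

Two distinct factors of $Z$ span $V$. Hence a member of $\cB$ that
contains $Z$ contains \emph{exactly one} factor of $Z$. For $W\in\cB$,
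the subspaces $U/W$ with $W\subseteq U\in\cB$ form a building set in
$V/W$, which we denote by $\cB/W$.

The wonderful blowup $X_\cG$ is the closure of
$X\smallsetminus\bigcup_{W\in\cG}W$ in $X\times\prod_{W\in\cG}\Bl_WX$.
The complete building sets give the wonderful blowups of the stabilizer
stratification. The largest, $\cS$, gives the maximal wonderful blowup,
and the smallest gives the minimal one. Note that a maximal member of
$\cS$ belongs to every complete building set. We also allow incomplete
building sets, so that coarser stratifications are covered.

Let $P(V,\cB)$ be the closure of the image of
$$
V\smallsetminus\bigcup_{W\in\cB}W\longrightarrow\prod_{W\in\cB}\PP(V/W).
$$
A point $y$ of $P(V,\cB)$ is thus a family of lines $y_W\subseteq V/W$.
The displayed map is invariant under scaling. Linearizing at $x$, we see
that the fiber of $X_\cG\to X$ over $x$ is $\Stab(x)$-equivariantly
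identified with $P(T_xX,\cG_x)$. The next theorem therefore determines,
by induction on the order, all subgroups that fix a point of this fiber.

\begin{theorem}\label{fixed}
Let a finite group $H$ act linearly on $V$ and preserve a building set
$\cB$. For $W\in\cB$ put $H_W=\{h\in H: hW=W\}$. Then $H$ has a fixed
point on $P(V,\cB)$ if and only if, for every factor $W$ of $V^{H'}$, the
subgroup $H_W$ is proper and has a fixed point on $P(V/W,\cB/W)$.
\end{theorem}

\begin{proof}
Put $Z=V^{H'}$. This subspace is $H$-invariant, so $H$ permutes its
factors.

Suppose that $H$ fixes $y\in P(V,\cB)$, and let $W$ be a factor of $Z$.
The lines $y_U$ with $U\supseteq W$ form a point of $P(V/W,\cB/W)$ fixed
by $H_W$. If $H_W=H$, then $H$ preserves the line $y_W\subseteq V/W$, and
$H'$ acts trivially on it. This is impossible by complete reducibility,
because $V/W$ is a quotient of $V/V^{H'}$.

Conversely, assume the condition. Choose an $H_W$-fixed point for one
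factor $W$ in each $H$-orbit, and translate it by $H$. This gives points
$q_W\in P(V/W,\cB/W)$, one for each factor of $Z$, with $hq_W=q_{hW}$ for
all $h\in H$. Since $H$ acts on $Z$ through an abelian group, $Z$ has a
basis $e_1,\dots,e_m$ of common eigenvectors. For $U\in\cB$ define a line
$y_U\subseteq V/U$ as follows.
\begin{enumerate}
\item If $U\not\supseteq Z$, let $y_U$ be spanned by the image of the
first $e_j$ that is not in $U$.
\item If $U\supseteq Z$, let $y_U$ be the component of $q_W$ indexed by
$U/W$, where $W$ is the unique factor of $Z$ contained in $U$.
\end{enumerate}
In both cases $hy_U=y_{hU}$ for all $h\in H$, so $y=(y_U)$ is fixed by
$H$. It remains to prove that $y\in P(V,\cB)$.

Each $q_W$ is the limit of the images of a sequence of vectors of $V/W$
lying outside the members of $\cB/W$. Since $V$ maps onto the direct sum
of these quotients $V/W$, all the sequences lift to a single sequence
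$u_n\in V$. Fix a norm on $V$, choose $\varepsilon_n>0$ with
$\varepsilon_n\|u_n\|\le n^{-m-1}$, and set
$$
v_n=\sum_{j=1}^m n^{-j}e_j+\varepsilon_nu_n .
$$
In case (1), the image of $n^jv_n$ in $V/U$ tends to the image of $e_j$.
In case (2), we have $v_n\equiv\varepsilon_nu_n$ modulo $U$. So for large
$n$ the vector $v_n$ lies in no member of $\cB$, and its image in
$\prod_U\PP(V/U)$ tends to $y$.
\end{proof}

If $H$ is abelian, then $V^{H'}=V$ has no factors, and there is always a
fixed point. This case is an instance of the ``going down'' theorem of
Koll\'ar and Szab\'o \cite[Appendix]{RY}.

\section{Abelian stabilizers}\label{s:abelian}

\subsection{}
For a minimal non-abelian group the recursion of Theorem \ref{fixed}
ends after one step. This gives our first main result.

\begin{theorem}\label{main}
For a building set $\cG\subseteq\cS$ the following are equivalent.
\begin{enumerate}
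\item All stabilizers of the $G$-action on $X_\cG$ are abelian.
\item For every minimal non-abelian subgroup $H\subseteq G$ and every
$x\in\Fixed(H)$, the subvariety $Z(x,H')$ is contained in an
$H$-invariant member of $\cG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every finite non-abelian group contains a minimal non-abelian subgroup.
So it suffices to show, for $H$ and $x$ as in (2) and $V=T_xX$, that $H$
has no fixed point on $P(V,\cG_x)$ exactly when $V^{H'}$ lies in an
$H$-invariant member of $\cG_x$.

If $U$ is such a member, then the unique factor of $V^{H'}$ contained in
$U$ is also $H$-invariant, and Theorem \ref{fixed} excludes a fixed
point. If there is no such member, then for every factor $W$ of $V^{H'}$
the group $H_W$ is a proper subgroup of $H$. It is therefore abelian, and
has a fixed point on $P(V/W,\cG_x/W)$. By Theorem \ref{fixed}, $H$ has a
fixed point on $P(V,\cG_x)$.
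\end{proof}

\begin{corollary}\label{sufficient}
If a building set $\cG$ contains $Z(x,H')$ for every minimal non-abelian
$H\subseteq G$ and every $x\in\Fixed(H)$, then $X_\cG$ has abelian
stabilizers.
\end{corollary}

\begin{proof}
The group $H$ normalizes $H'$ and fixes $x$, so it preserves $Z(x,H')$.
\end{proof}

The case $\cG=\cS$ is \cite[Theorem 4.3]{BG}. The $Y$ stratification of
\cite{BG} is the one cut out by the subvarieties $Z(x,H')$ for all
non-abelian $H$ and all $x\in\Fixed(H)$, so the corollary applies to its
maximal wonderful blowup as well.

\section{Coordinate representations}\label{s:coordinate}

\subsection{}
We turn to the groups that can occur when the criterion fails. Borisov
and Gunnells pointed out that their question comes down to one about
linear groups whose fixed spaces are coordinate subspaces
\cite[\S5]{BG}. In this section we prove a precise form of that
reduction.

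\begin{definition}
A \emph{coordinate representation} of a group is a finite-dimensional
complex representation $E$ with finite image, together with a
decomposition $E=\bigoplus_{i\in I}L_i$ into lines permuted by the group,
such that for every element $g$ the space $\Ker(g-1)$ is a sum of some
of the $L_i$.
\end{definition}

Suppose that $g$ permutes $k$ of the lines cyclically. Then $g^k$ acts on
each of them by the same scalar, which we call the \emph{multiplier} of
the cycle. If the multiplier is not $1$, then $g$ fixes no non-zero
vector in the sum of these lines. If it is $1$, then the fixed vectors in
this sum form a line, spanned by a vector with $k$ non-zero components.
So the condition on the spaces $\Ker(g-1)$ is equivalent to the
following:
\begin{equation}\label{cycles}
\text{no element has a cycle of length greater than one with
multiplier $1$.}
\end{equation}

\begin{proposition}\label{necessary}
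Let $\cG$ be a complete building set. Every non-trivial subgroup
$H\subseteq G$ that fixes a point of $X_\cG$ has a non-trivial coordinate
representation of dimension at most $\dim X$.
\end{proposition}

\begin{proof}
Let $H$ fix $y\in P(V,\cG_x)$, where $V=T_xX$, and let $W_1,\dots,W_k$ be
the factors of $Z=V^H\ne V$. By completeness, $V/Z\cong\bigoplus_iV/W_i$.
The lines $L_i=y_{W_i}$ are permuted by $H$. Their sum $E$ is a non-zero
submodule of $V/V^H$, so $H$ acts on it non-trivially.

Let $1\neq h\in H$. Then $V^h$ is an intersection of members of $\cG_x$.
Each of these contains $Z$, hence contains some $W_i$, and so is defined
by conditions on the $i$th component of $V/Z$ alone. It follows that
$(V/Z)^h=V^h/Z$ is a direct sum of subspaces of the $V/W_i$. Its
intersection with $E$ is thus a sum of some of the $L_i$.
\end{proof}

\begin{corollary}\label{nosimple}
Let $\cG$ be a complete building set. No stabilizer of $X_\cG$ contains a
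non-trivial perfect group generated by elements of prime order. In
particular, none contains a non-abelian simple group. If $\dim X\le4$,
all stabilizers of $X_\cG$ are solvable.
\end{corollary}

\begin{proof}
Let $H\neq1$ be a perfect subgroup of a stabilizer, and let $E$ be given
by Proposition \ref{necessary}. Since $H$ has no non-trivial
one-dimensional representations, it permutes the lines of $E$
non-trivially. As $S_4$ is solvable, there are at least five lines. By
\eqref{cycles}, an element of prime order preserves each line, so such
elements do not generate $H$.
\end{proof}

\begin{proposition}\label{realize}
Let $S$ be a finite group with a faithful coordinate representation of
dimension $d\geq 1$.
\begin{enumerate}
\item There is a finite group $G\subset\GL_d(\CC)$ containing $S$ for
which the minimal wonderful blowup of the stabilizer stratification of
$\CC^d$ is $\CC^d$ itself.
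\item There is a finite group $G\subset\GL_{2d}(\CC)$ for which the
minimal wonderful blowup of the stabilizer stratification of $\CC^{2d}$
has a point with stabilizer exactly $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\bigoplus_{i\in I}L_i$ be the representation, and let $\ell$ be an
odd prime not dividing $|S|$. For $m=1,2$, let $\zeta\in\mu_\ell$ act on
$\CC^m$ by $\zeta$ and by $\mathrm{diag}(\zeta,\zeta^{-1})$ respectively.
Put $V_i=L_i\otimes\CC^m$ and $X=\bigoplus_iV_i$. The group
$G=\mu_\ell^I\rtimes S$ acts faithfully on $X$, with the $i$th copy of
$\mu_\ell$ acting on $V_i$ only.

Let $g=ts$ with $t\in\mu_\ell^I$ and $s\in S$. Suppose that $L_i$ lies in
a cycle of $s$ of length $k$ with multiplier $\lambda$. Then $g^k$ acts
on $V_i$ as $\lambda$ times some $\zeta\in\mu_\ell$. The order of
$\lambda$ is prime to $\ell$, so $g^k$ has the eigenvalue $1$ on $V_i$
only if $\lambda=\zeta=1$. In that case $k=1$ by \eqref{cycles}, and $g$
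is the identity on $V_i$. Hence every fixed space is a sum of some of the
$V_i$. Conversely, each such sum is the fixed space of an element of
$\mu_\ell^I$.

The maximal members of $\cS$ are therefore the subspaces
$\bigoplus_{j\ne i}V_j$. They form a complete building set, necessarily
the smallest one, so the minimal wonderful blowup is $\prod_i\Bl_0V_i$.
For $m=1$ this is $X$. For $m=2$, consider the point over the origin
given by the lines $L_i\otimes(1,1)$. It is fixed by $S$ and, as $\ell$
is odd, by no non-trivial element of $\mu_\ell^I$. So its stabilizer
is $S$.
\end{proof}

\section{Non-solvable stabilizers}\label{s:nonsolvable}

\subsection{}
We now construct coordinate representations by inducing characters from
subgroups of finite index in a free group. The idea of ruling out fixed
vectors by arranging that a power of an element is detected by a
character is used by Malestein and Putman \cite[Proposition 2.3]{MaP},
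for the elements of a $p$-group that lie outside its Frattini subgroup.
Related $p$-groups were constructed by Scoppola \cite{Sc} in his work on
Frobenius--Wielandt complements. Condition \eqref{cycles} is more rigid:
it concerns \emph{every} element outside the subgroup from which we
induce. We meet it by descending through subgroups whose successive
quotients have smaller and smaller rank. We use repeatedly that a
subgroup of finite index in a free group of finite rank is again free of
finite rank.

\begin{proposition}\label{descent}
Let $p$ be a prime, let $\Gamma$ be a free group, and let
$\varphi\colon\Gamma\to\FF_p^r$ be a homomorphism with kernel $\Lambda$,
where $r\ge2$. Then there is a homomorphism
$\psi\colon\Lambda\to\FF_p^{r-1}$ such that $\psi(g^p)\ne0$ for all
$g\in\Gamma\smallsetminus\Lambda$.
\end{proposition}

\begin{proof}
Write $\varphi=(\varphi_1,\dots,\varphi_r)$. Since $\Gamma$ is free, each
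$\varphi_i$ lifts to a homomorphism $\Gamma\to\ZZ/p^2$. Restricting the
lift to $\Lambda$ and dividing by $p$, we get a homomorphism
$\delta_i\colon\Lambda\to\FF_p$ with
$$
\delta_i(g^p)=\varphi_i(g)\qquad\text{for all }g\in\Gamma .
$$

Let $B$ be the additive group of functions $\FF_p\to\FF_p$, on which
$\FF_p$ acts by translation. The map $(f,a)\mapsto(a,\sum_tf(t))$ is a
homomorphism from the wreath product $B\rtimes\FF_p$ onto $\FF_p^2$. The
$p$th power of $(f,a)$ is the element of $B$ obtained by adding the
translates of $f$ by $0,a,\dots,(p-1)a$. It is zero if $a=0$, and it is
the constant function $\sum_tf(t)$ if $a\ne0$.

Lift $(\varphi_1,\varphi_2)$ to a homomorphism
$\Gamma\to B\rtimes\FF_p$. The lift maps $\Lambda$ into $B$, and
evaluation at $0$ gives a homomorphism $\eta\colon\Lambda\to\FF_p$ with
$$
\eta(g^p)=\begin{cases}0&\text{if }\varphi_1(g)=0,\\
\varphi_2(g)&\text{if }\varphi_1(g)\ne0.\end{cases}
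$$
Put $\psi=(\delta_1+\delta_2-\eta,\ \delta_3,\dots,\delta_r)$. If
$\varphi_1(g)\ne0$, the first coordinate of $\psi(g^p)$ is
$\varphi_1(g)$. If $\varphi_1(g)=0$, then
$\psi(g^p)=(\varphi_2(g),\dots,\varphi_r(g))$. So $\psi(g^p)\ne0$
whenever $\varphi(g)\ne0$.
\end{proof}

\begin{proposition}\label{induce}
Let $F$ be a free group of finite rank, and let $F\to Q$ be a surjection
onto a finite group, with kernel $R$. Suppose that for each prime $p$
dividing $|Q|$ we are given a homomorphism
$\varphi_p\colon R\to\FF_p^{r_p}$ such that
\begin{equation}\label{start}
\varphi_p(g^p)\ne0\quad\text{for all $g\in F$ whose image in $Q$ has
order $p$.}
\end{equation}
Then $F$ has a coordinate representation whose kernel is contained in $R$
and whose dimension is at most
$$
|Q|\prod_p p^{\,r_p(r_p+1)/2-1}.
$$
\end{proposition}

\begin{proof}
Fix $p$ and put $r=r_p\geq 1$. Start with $R_r=R$ and
$\psi_r=\varphi_p$. Given $\psi_j\colon R_j\to\FF_p^j$, let $R_{j-1}$ be
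its kernel, and if $j\ge2$ let
$\psi_{j-1}\colon R_{j-1}\to\FF_p^{j-1}$ be provided by Proposition
\ref{descent}. We obtain a chain
$R=R_r\supseteq\dots\supseteq R_1\supseteq R_0$ such that
$$
u\in R_j\smallsetminus R_{j-1}\quad\Longrightarrow\quad
u^p\in R_{j-1}\smallsetminus R_{j-2}\qquad(2\le j\le r).
$$
Put $K_p=R_1$, and regard $\psi_1$ as a character
$\chi_p\colon K_p\to\mu_p$, with kernel $R_0$. The index of $K_p$ in $R$
is at most $p^{r(r+1)/2-1}$.

For $u\in R$, let $k_p(u)$ be the least positive integer $k$ with
$u^k\in K_p$. If $u\in R_0$, then $k_p(u)=1$. If
$u\in R_j\smallsetminus R_{j-1}$ with $j\ge1$, the implication above
shows that $u^{p^{j-1}}\in R_1\smallsetminus R_0$ and that no smaller
power of $p$ takes $u$ into $R_1$. As $k_p(u)$ divides $p^{j-1}$, it
equals $p^{j-1}$. Thus $k_p(u)$ is always a power of $p$, and
\begin{equation}\label{detect}
\chi_p\bigl(u^{k_p(u)}\bigr)\ne1\quad\text{if $k_p(u)>1$ or
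$\varphi_p(u)\ne0$,}
\end{equation}
because either assumption implies $u\notin R_0$.

Now let $p$ vary. Put $K=R\cap\bigcap_pK_p$, and let $\chi=\prod_p\chi_p$,
a character of $K$. Take $g\in F\smallsetminus K$, let $n$ be the order
of its image in $Q$, and put $u=g^n$. The least positive $k$ with
$g^k\in K$ is $k=n\prod_pk_p(u)$. We claim that $\chi(g^k)\ne1$.

Since $k>1$, there is a prime $p$ dividing $|Q|$ such that $k_p(u)>1$ or
$p\mid n$. In the latter case $\varphi_p(u)\ne0$, by \eqref{start}
applied to $g^{n/p}$. So \eqref{detect} applies in both cases. The
element $g^k$ is a power of $u^{k_p(u)}$ with exponent prime to $p$,
whence $\chi_p(g^k)\ne1$. The other factors of $\chi$ have order prime
to $p$, and the claim follows.

Let $E$ be the representation of $F$ induced from $\chi$. It has finite
image, its kernel lies in $K\subseteq R$, and its dimension $[F:K]$
satisfies the stated bound. Its lines are indexed by the cosets $fK$. The
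cycle of $g\in F$ through $fK$ has as its length the least $k>0$ with
$(f^{-1}gf)^k\in K$, and its multiplier is $\chi((f^{-1}gf)^k)$. If
$k>1$, the claim applies to $f^{-1}gf$. This proves \eqref{cycles}.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{everygroup}
Let $Q$ be any finite group. There are a finite group $G$, a faithful
representation $X$ of $G$, and a point $y$ of the minimal wonderful
blowup of the stabilizer stratification of $X$, such that $\Stab(y)$ maps
onto $Q$. The kernel can be taken to lie in the Frattini subgroup of
$\Stab(y)$, and in particular to be nilpotent.
\end{theorem}

\begin{proof}
Write $Q=F/R$ with $F$ free of finite rank, and let $\varphi_p$ be the
projection of $R$ onto the finite-dimensional $\FF_p$-vector space
$R/R'R^p$. We check \eqref{start}, which is a version of the classical
fact that $F/R'$ is torsion-free. Let $g\in F$ have image of order $p$.
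The group $\Gamma=\langle g\rangle R$ is free, so the map
$\Gamma\to\Gamma/R\cong\ZZ/p$ lifts to $\ZZ/p^2$. The lift sends $g$ to a
generator, so it does not vanish on $g^p$. It sends $R$ into
$p\ZZ/p^2\ZZ$, so it vanishes on $R'R^p$. Hence $\varphi_p(g^p)\ne0$.

By Proposition \ref{induce}, some finite group with a faithful coordinate
representation maps onto $Q$. Let $S$ be a smallest subgroup of it that
still maps onto $Q$. The kernel of $S\to Q$ lies in every maximal
subgroup of $S$, since otherwise that maximal subgroup would map onto
$Q$. So the kernel lies in the Frattini subgroup. The restriction of a
coordinate representation to $S$ is again one, and Proposition
\ref{realize}(2) completes the proof.
\end{proof}

\begin{question}
What is the least dimension in which the minimal wonderful blowup of a
stabilizer stratification can have a non-solvable stabilizer?
\end{question}

We have not determined this number. By Corollary \ref{nosimple} and the
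next example, it lies between $5$ and $540$.

\section{Examples}\label{s:examples}

\begin{example}\label{icosahedral}
Let $Q=A_5\cong\PSL_2(\FF_5)$, and write $Q=F/R$ as before. We show that
\eqref{start} can be satisfied with $r_2=r_5=1$ and $r_3=2$. Propositions
\ref{induce} and \ref{realize}(1) then give a non-solvable linear group in
dimension at most $60\cdot3^2=540$ whose minimal wonderful blowup is the
vector space itself. The whole group stabilizes the origin.

For $p=2$ and $p=5$, lift $F\to Q$ to a homomorphism
$F\to\SL_2(\ZZ/25)$. An element of $R$ maps to $\pm(1+5A)$ for a unique
sign and a unique matrix
$A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ over
$\FF_5$, and both define homomorphisms on $R$. Let $\varphi_2$ be the
sign. It satisfies \eqref{start} because $-1$ is the only involution of
$\SL_2(\FF_5)$. Let $\varphi_5=b+2c$. If $g$ has order $5$ in $Q$, it maps
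to $\pm(1+u)$ with $u\not\equiv0$ and $u^2\equiv0$ modulo $5$, and then
$(1+u)^5\equiv1+5u$ modulo $25$. So the matrix $A$ attached to $g^5$ is
non-zero and satisfies $a^2+bc=0$. If $b+2c=0$, then $a^2=2c^2$, which
forces $A=0$ because $2$ is not a square modulo $5$. Hence
$\varphi_5(g^5)\neq0$.

For $p=3$, let $F$ act on $\{1,\dots,5\}$ through $A_5$, and let $F_i$ be
the stabilizer of $i$. Lift a surjection $F_1\to A_4\to\ZZ/3$ to a
homomorphism $\theta_1\colon F_1\to\ZZ/9$. By conjugation we get
homomorphisms $\theta_i\colon F_i\to\ZZ/9$ such that
\begin{equation}\label{conjugate}
\theta_{h(i)}(hfh^{-1})=\theta_i(f)\qquad(h\in F,\ f\in F_i).
\end{equation}
Dividing their restrictions to $R$ by $3$ gives a homomorphism
$v\colon R\to\FF_3^5$. Let $g$ map to a $3$-cycle with fixed points $i$
and $j$. Then $v_i(g^3)$ is the residue of $\theta_i(g)$ modulo $3$, which
is non-zero and depends only on the $3$-cycle. Some even permutation
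exchanges $i$ with $j$ and inverts the $3$-cycle, so \eqref{conjugate}
gives $v_j(g^3)=-v_i(g^3)$. Taking $h=g$ and $f=g^3$ in \eqref{conjugate}
shows that the other three coordinates of $v(g^3)$ are equal. Thus
$v(g^3)$ lies in the hyperplane $\Sigma$ of vectors with coordinate sum
zero, and it has exactly two or exactly five non-zero coordinates.

Let $U\subset\Sigma$ be the plane spanned by $(1,1,1,0,0)$ and
$(1,-1,0,1,-1)$. Every non-zero vector of $U$ has three or four non-zero
coordinates, so $v(g^3)\notin U$. We take for $\varphi_3$ the composite
of $v$ with any linear extension to $\FF_3^5$ of the projection
$\Sigma\to\Sigma/U\cong\FF_3^2$.
\end{example}

\begin{example}\label{symmetric}
Let $S_n$ act on $X=M^n$, where $M$ is smooth and irreducible of positive
dimension. The members of $\cS$ are the closed polydiagonals. We claim
that $\cS$ is the only complete building set $\cG$ for which $X_\cG$ has
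abelian stabilizers. We work at a point of the small diagonal, which lies
on all polydiagonals.

The large diagonals $\Delta_{ij}$ are maximal in $\cS$, so they belong to
$\cG$. So does $\Delta_{ij}\cap\Delta_{jk}$, since otherwise its factors
would be $\Delta_{ij}$, $\Delta_{jk}$, $\Delta_{ik}$, which are not
transversal. For distinct $i,j,k,l$, the dihedral group
$H=\langle(ij),(ik)(jl)\rangle$ is minimal non-abelian, and
$H'=\langle(ij)(kl)\rangle$. The only $H$-invariant member of $\cS$
containing $\Fixed(H')=\Delta_{ij}\cap\Delta_{kl}$ is this intersection
itself. By Theorem \ref{main} it belongs to $\cG$. So $\cG$ contains the
intersection of any two large diagonals.

Now let $W_1$ and $W_2$ be factors of a polydiagonal $Z$, and choose large
diagonals $D_1\supseteq W_1$ and $D_2\supseteq W_2$. The member
$D_1\cap D_2$ of $\cG$ contains a factor $W$ of $Z$. Each $D_i$ contains
only one factor, so $W_1=W=W_2$. Thus $Z$ has a single factor, and
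$Z\in\cG$ by completeness. (The $S_n$-invariant building sets are
classified in \cite{GS}.)
\end{example}

For other actions much less than the maximal blowup is needed.

\begin{example}\label{small}
Let $\omega$ be a primitive cube root of unity, and put
$$
a=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The group $D=\langle a,b\rangle\subset\SL_2(\CC)$ has order $12$ and acts
freely on $\CC^2\smallsetminus\{0\}$. Let $X=C_1\oplus C_2$ with
$C_i=\CC^2$, let $A=\langle a\rangle\times\langle a\rangle$, let
$h(u,v)=(bv,u)$, and let $G=A\rtimes\langle h\rangle$. An element of $G$
that preserves the summands acts on each through $D$. If $g$ exchanges
them, then $g^2$ inverts $A$, so it is non-trivial on both summands and
$g$ fixes only the origin. Hence $\cS=\{0,C_1,C_2\}$, and the minimal
wonderful blowup is $\Bl_0C_1\times\Bl_0C_2$.

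A minimal non-abelian subgroup $H$ contains some $t\in A$ with $t\neq1$.
If $g\in H$ exchanged the summands, then $\langle t,g^2\rangle$ would be
a proper non-abelian subgroup of $H$. So $H$ preserves $C_1$ and $C_2$,
and by Theorem \ref{main} the minimal wonderful blowup already has
abelian stabilizers. Both abelianizations of \cite{BG} blow up the origin
as well, because $\Fixed(G')=0$. The action on the minimal blowup is not
in standard form, since $h$ exchanges the two exceptional divisors, which
meet.
\end{example}

Borisov and Gunnells showed that an action need not have a smallest
abelianization \cite[\S6]{BG}. Our last example shows that there need not
even be a smallest complete building set with abelian stabilizers. So the
condition in Theorem \ref{main} cannot be replaced by a list of
subvarieties that must be blown up.

\begin{example}
Keep the notation of Example \ref{small} and put $s(u,v)=(u,-v)$. Then
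$shs=h^5$, and $T=\langle h,s\rangle$ is a minimal non-abelian group of
order $16$ with $T'=\{\pm1\}$. Let $T$ act diagonally on
$X=(C_1\oplus C_2)\oplus(C_3\oplus C_4)$, and let $G=(A\times A)\rtimes T$.
As before, $\cS$ consists of the proper sums of the $C_i$. Its maximal
members $W_i=\bigoplus_{j\ne i}C_j$ form the smallest complete building
set.

By the argument of Example \ref{small}, a minimal non-abelian subgroup
$H$ either preserves every $C_i$ or meets $A\times A$ trivially. In the
first case it preserves every $W_i$ and imposes no condition on a
complete building set. In the second it is conjugate to $T$, and
$\Fixed(H')=0$. By Theorem \ref{main}, a complete building set gives
abelian stabilizers exactly when it contains one of $0$, $C_1\oplus C_2$
and $C_3\oplus C_4$. Adjoining either $C_1\oplus C_2$ or $C_3\oplus C_4$
to the $W_i$ gives such a building set, while the $W_i$ alone do not.
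\end{example}

\end{document}
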